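\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\cx}{\preceq_{cx}}

\begin{document}
\title{Undecidability of the Convex Order and\\ Non-Computability of Martingale Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several relaxations of martingale optimal transport (MOT) converge in every dimension, but for $d\geq2$ their known error bounds require nondegenerate marginals. We show that without such a restriction no algorithm can solve the problem. The convex order, and hence the existence of a martingale coupling, is undecidable in the plane for finitely supported rational laws perturbed by a fixed geometric noise. It is also undecidable in $\R^4$ for finite mixtures of uniform laws on rational segments. On the line both problems are decidable. For the distance cost and many other radial costs, each class contains a pair in convex order whose MOT value is a non-computable real number. Consequently, Wasserstein-relaxed MOT admits no computable convergence rate, even for one fixed pair, and Blackwell's comparison of experiments is undecidable for three hypotheses. The proofs identify martingale couplings with self-stresses of planar frameworks.
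\end{abstract}

\tableofcontents

\section{Introduction}

Martingale optimal transport (MOT) gives the sharp price bounds for an option when only the marginal laws of the underlying assets are known \cite{BHP,BJ}. For laws $\mu,\nu$ on $\R^d$ and a cost $c$, its value is
\[
M(\mu,\nu):=\inf_{\pi\in\Pi_M(\mu,\nu)}\int c\,d\pi,
\]
where $\Pi_M(\mu,\nu)$ consists of the laws of pairs $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\E[Y|X]=X$. Strassen \cite{Strassen} proved that this set is nonempty exactly when the marginals are in convex order, written $\mu\cx\nu$. A numerical method therefore has two tasks: to determine whether $\mu\cx\nu$, and to approximate $M(\mu,\nu)$ within a prescribed error.

On the line, the first task reduces to comparing two potential functions. The value is continuous in the marginals \cite{BP,Wiesel}, and a convergence rate is known for smooth costs \cite{GO}. For $d\geq2$, however, extremal convex functions are dense \cite{Johansen}, one-dimensional projections do not determine the order (see \cite{Gueant}), and Br\"uckerhoff and Juillet \cite{BrJ} showed that the value is discontinuous. Numerical tests and repairs of the order appear in \cite{ACJ,WZ}, and relaxation schemes in \cite{GO,DM}. Most recently, Chen, Xu and Zhang \cite{CXZ} introduced the Wasserstein-relaxed entropic problem (WEMOT)
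\begin{equation}\label{eq:wemot}
M^{\lambda,\epsilon}(\mu,\nu):=\inf_{\substack{\eta\in\mathcal P_2(\R^d)\\ \pi\in\Pi_M(\mu,\eta)}}
\Bigl\{\int c\,d\pi+\epsilon H(\pi\mid\mu\otimes\eta)+\lambda W_2^2(\eta,\nu)\Bigr\}.
\end{equation}
They proved that it is stable and converges to $M(\mu,\nu)$ for every pair in convex order. Their error bound $O(\lambda^{-1}+\epsilon\log(1+\lambda))$, which builds on \cite{CMS}, requires compact supports and a target that is much more spread out than the source. Mattesini and Wiesel \cite{MW} obtain rates when some martingale coupling has a density bounded above and below and the target is not carried by a hyperplane. These results leave open whether any method carries out the two tasks for general marginals. We prove that none does, already for marginals specified by finitely many rational numbers.

Our first main result, Theorem~\ref{thm:order}, is that the convex order is undecidable. Let $G$ be a pair of independent geometric random variables with parameter $1/2$. No algorithm decides, given finitely supported rational random vectors $U,V$ in the plane, independent of $G$, whether
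\[
\operatorname{Law}(U+G)\cx\operatorname{Law}(V+G).
\]
The same question on the line is decidable, so the dimension is sharp. Unbounded support is not the cause: the order is also undecidable for mixtures of a bounded number of uniform laws on segments in $\R^4$. It follows that Blackwell's comparison of statistical experiments \cite{Blackwell}, which has a simple criterion for two hypotheses, is undecidable for three.

We next show that knowing the marginals to be in convex order does not help with the second task. For every computably enumerable set $K\subset\N$, Theorem~\ref{thm:value} provides a pair $\mu\cx\nu$ in either class with
\[
M(\mu,\nu)=A+B\sum_{k\in K}\theta^k ,
\]
where $A$ and $B>0$ are computable and $\theta\in(0,1)$ is rational. The cost may be $|x-y|$, or the Gaussian cost used in the experiments of \cite{CXZ}. When $K$ is the halting set, this single value is not computable. For such a pair, Corollary~\ref{cor:rate} shows that the error of \eqref{eq:wemot} with $\epsilon=0$ is not $O(1/\lambda)$, not $O(1/\log\log\lambda)$, and not bounded by any other computable null sequence.

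Our proof starts by placing $\mu$ on the vertices of the triangular lattice and $\nu$ on the centroids of its triangles. A second moment identity confines every martingale coupling to nearest neighbours. This use of equality in Jensen's inequality is familiar from \cite{BrJ,DMT}. The remaining freedom is exactly a self-stress of a bar framework, in the sense of Maxwell's theory of reciprocal figures \cite{Maxwell}, and nonnegativity of the coupling imposes linear inequalities on the stress. By overlaying hexagonal wheels we realize arbitrary linear inequalities. Geometric noise repeats them over a quadrant, which suffices to simulate a Turing machine. In $\R^4$, each atom becomes a segment and each stress a function of one variable. The two extra coordinates let us compose these functions with affine maps, which suffices to encode a Diophantine equation.

Several ingredients are classical. The encoding of machines by local rules goes back to the domino problem \cite{Berger}; see \cite{Narendran} for undecidable linear problems with positivity constraints. Evaluating a polynomial by matrix products is a standard device for rational series \cite{SS}, and the non-computable sum above is Specker's \cite{Specker}. Our wheels correspond to the switching components of tomography in three directions, whose hardness is known from \cite{GGP}; compare the universality of three-way transportation problems \cite{DO}. Results of a similar nature hold for entropies of subshifts \cite{HM} and for mixed volumes \cite{Folkerts}. The new step is the realization of such infinite linear systems by one martingale constraint between two finitely described marginals.

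Section~\ref{sec:formulation} defines the two classes of marginals, and Section~\ref{sec:main} states the results. Section~\ref{sec:systems} builds linear systems that simulate computation. Section~\ref{sec:stress} studies self-stresses, and Section~\ref{sec:marginals} turns a linear system into a pair of marginals. Section~\ref{sec:proofs} completes the proofs.

\section{Problem Formulation}\label{sec:formulation}

\subsection{Notation and preliminaries}

We write $\N=\{0,1,\dots\}$, and $|\cdot|$ is the Euclidean norm. The set $\mathcal P_2(\R^d)$ of laws with finite second moment carries the Wasserstein distance $W_2$, and $H(\cdot\mid\cdot)$ is relative entropy. The relation $\mu\cx\nu$ means that $\int\varphi\,d\mu\leq\int\varphi\,d\nu$ for all convex $\varphi:\R^d\to\R$. In \eqref{eq:wemot} we allow $\epsilon=0$, in which case the entropy term is omitted. A finitely supported measure is \emph{rational} if its atoms and weights are rational.

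A subset of $\N$ is \emph{computably enumerable} if an algorithm lists its elements. A decision problem is \emph{$\Pi^0_1$-hard} if the question whether a Turing machine runs forever reduces to it by a computable map. Such a problem is undecidable. It is \emph{$\Pi^0_1$-complete} if, in addition, its negative instances are computably enumerable. A real number is \emph{computable} if an algorithm approximates it to any prescribed accuracy. It is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals, which is a weaker property. Computable real functions are understood in the usual sense of \cite{Weihrauch}.

\subsection{Marginals with a finite description}\label{subsec:classes}

For rational marginals with finite support, MOT is a finite linear program. We consider two simple enlargements of that class.

\begin{definition}
A law on $\R^d$ is of \emph{geometric type} if it is the law of $U+G$, where $U$ has a finitely supported rational law, the variables $U,G_1,\dots,G_d$ are independent, and $\mathbb P(G_i=j)=2^{-j-1}$ for $j\in\N$. A law is \emph{polygonal} if it is a finite convex combination, with rational weights, of uniform laws on nondegenerate segments with rational endpoints.
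\end{definition}

Such a law is given to an algorithm as a finite list of rational numbers. We record three elementary properties.

\medskip
\noindent\emph{Effective approximation.}
By truncating $G$ or subdividing the segments, one computes finitely supported rational approximations with any prescribed error in $W_2$. Hence Wasserstein distances and integrals of computable Lipschitz functions are computable. So is the classical optimal transport value for any computable Lipschitz cost.

\medskip
\noindent\emph{Violations can be detected.}
Every finite convex function is an increasing limit of maxima of finitely many rational affine functions. If $\mu\cx\nu$ fails, one of these maxima has a strictly larger integral under $\mu$, and a search finds it. The pairs that are not in convex order are therefore computably enumerable.

\medskip
\noindent\emph{Decidability on the line.}
For $d=1$, we have $\mu\cx\nu$ if and only if the means agree and $u(a):=\int|y-a|\,(\nu-\mu)(dy)\geq0$ for all $a$. For polygonal laws, $u$ is an explicit piecewise quadratic function. For the laws of $U+G$ and $V+G$ with equal means, $g(a):=\E|V-a|-\E|U-a|$ is piecewise affine and vanishes outside an interval $[a_0,a_1]$. Then $u(a)=\sum_j2^{-j-1}g(a-j)$ vanishes for $a\leq a_0$ and satisfies $u(a)=u(a-1)/2$ for $a\geq a_1$. It suffices to check the finitely many affine pieces of $u$ on $[a_0,a_1]$.

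\section{Main Results}\label{sec:main}

We state three kinds of results: (i) undecidability of the convex order; (ii) non-computability of the MOT value; and (iii) absence of convergence rates for WEMOT. All are proved in Section~\ref{sec:proofs}.

\subsection{Undecidability of the convex order}

\begin{theorem}\label{thm:order}
The problem of deciding whether $\mu\cx\nu$ is $\Pi_1^0$-complete, and in particular undecidable, in each of the following cases:
\begin{itemize}
\item[(i)] $\mu,\nu$ are of geometric type on $\R^d$, for any fixed $d\geq2$;
\item[(ii)] $\mu,\nu$ are polygonal on $\R^d$, for any fixed $d\geq4$.
\end{itemize}
In (ii), this remains true when the number of segments is bounded by a suitable absolute constant.
\end{theorem}

An experiment with $r$ hypotheses is a tuple $(P_0,\dots,P_{r-1})$ of laws on a common space. It is \emph{at least as informative} as $(Q_0,\dots,Q_{r-1})$ if one Markov kernel maps $P_i$ to $Q_i$ for every $i$ \cite{Blackwell}.

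\begin{corollary}\label{cor:blackwell}
It is undecidable whether one experiment is at least as informative as another, in each of the following classes:
\begin{itemize}
\item[(i)] three hypotheses on $\N^2\times\{1,\dots,N\}$, with $P_i(n,j)=2^{-n_1-n_2}\ell_{ij}(n)$ for rational affine functions $\ell_{ij}$;
\item[(ii)] five hypotheses on $[0,1]$, whose densities are piecewise affine with rational coefficients and breakpoints.
\end{itemize}
\end{corollary}

\begin{remark}
For polygonal laws and a fixed $N$, the existence of a maximum of $N$ affine functions that violates the order is a first-order sentence over the reals. It is thus decidable by Tarski's theorem. By Theorem~\ref{thm:order}, the number of affine pieces needed to exhibit a violation is not bounded by any computable function of the data.
\end{remark}

\subsection{Non-computability of the value}

\begin{assumption}\label{ass:cost}
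The cost is $c(x,y)=h(|x-y|)$, where $h:[0,\infty)\to\R$ is continuous, computable, of at most polynomial growth, real analytic on $(0,\infty)$, and not of the form $h(r)=\alpha+\beta r^2$.
\end{assumption}

This covers $|x-y|^p$ for every rational $p>0$ with $p\neq2$, and $1-\exp(-|x-y|^2/2\sigma^2)$ for rational $\sigma>0$. Quadratic costs must be excluded, because they have the same integral under all martingale couplings.

\begin{theorem}\label{thm:value}
Suppose Assumption~\ref{ass:cost} holds, and let $K\subset\N$ be computably enumerable. In each of the cases (i) and (ii) of Theorem~\ref{thm:order}, there is a pair $\mu\cx\nu$ such that
\[
M(\mu,\nu)=A+B\sum_{k\in K}\theta^k,
\]
with computable reals $A$ and $B>0$ and a rational $\theta\in(0,1)$. If $K$ is undecidable, then $M(\mu,\nu)$ is not upper semicomputable, and hence not computable.
\end{theorem}

\subsection{Convergence of the Wasserstein relaxation}

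For bounded Lipschitz costs and $\mu\cx\nu$, the values $M^{\lambda,0}(\mu,\nu)$ increase to $M(\mu,\nu)$ as $\lambda\to\infty$ \cite[Proposition~6.4]{CXZ}. This convergence cannot be made effective.

\begin{corollary}\label{cor:rate}
Suppose Assumption~\ref{ass:cost} holds and $h$ is bounded and Lipschitz. Let $(\mu,\nu)$ be given by Theorem~\ref{thm:value} for an undecidable $K$.
\begin{itemize}
\item[(i)] For every computable sequence of positive rationals $r_j\to0$, we have $M(\mu,\nu)-M^{j,0}(\mu,\nu)>r_j$ for infinitely many $j$.
\item[(ii)] No computable sequence of rationals $\lambda_j>0$, $\epsilon_j\geq0$ satisfies $|M^{\lambda_j,\epsilon_j}(\mu,\nu)-M(\mu,\nu)|\leq2^{-j}$ for all $j$.
\end{itemize}
\end{corollary}

Since polygonal laws have compact support, the geometric hypothesis in \cite[Theorem~3.9(ii)]{CXZ} cannot be dropped, even at the price of a slower computable rate.

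\begin{remark}
Our marginals are singular, and the pairs are far from irreducible in the sense of \cite{DMT}. We do not know whether the order is decidable for polygonal laws in dimensions two and three, or for piecewise polynomial densities.
\end{remark}

\section{Linear Systems that Simulate Computation}\label{sec:systems}

In this section, we construct the infinite linear systems that will later be realized by martingale couplings. There are two settings. Each has an index set $I$, a class of \emph{data} functions on $I$, a class of operators, and a total $\langle z\rangle$.

\begin{itemize}
\item[(P)] \emph{Periodic setting.} Here $I=\Z^2$. Put $w(n):=2^{-n_1-n_2}$ on $\N^2$ and $w:=0$ elsewhere. The data are the rational multiples of $w$. The operators are the shifts $(Sz)(n)=z(n-m)$ with $m\in\N^2$, and $\langle z\rangle:=\sum_nz(n)$.
\item[(C)] \emph{Continuous setting.} Here $I=[0,2]$, functions are measurable, and relations hold almost everywhere. The data are the step functions with rational values and breakpoints. The operators are the push-forwards of densities, $(Sz)(\sigma(t))=z(t)/|\sigma'(t)|$. The map $\sigma$ consists of finitely many rational affine pieces and is a bijection of $I$ up to finitely many points. Finally, $\langle z\rangle:=\int_Iz$.
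\end{itemize}

A \emph{system} has finitely many unknowns $z_a:I\to\R$. It imposes bounds $\underline z_a\leq z_a\leq\overline z_a$, given by data $\underline z_a\leq\overline z_a$, and finitely many inequalities
\begin{equation}\label{eq:ineq}
\sum_iq_iS_iz_{a_i}\geq f,
\end{equation}
with rational $q_i$, operators $S_i$ and a datum $f$.

A system is \emph{normal} if its unknowns are partitioned into \emph{groups} and all its constraints other than the bounds are \emph{gates}
\begin{equation}\label{eq:gate}
z_b=S\sum_{a\in g}z_a,\qquad g\text{ a group},\quad b\notin g,
\end{equation}
no two of which have the same pair $(g,b)$.

\begin{lemma}\label{lem:normal}
From any system one can compute a normal system, with additional unknowns, such that the solutions of the former are exactly the restrictions of the solutions of the latter.
\end{lemma}

\begin{proof}
Treat each inequality \eqref{eq:ineq} separately, and clear denominators so that the $q_i$ are integers. For each $i$, introduce a new unknown equal to $S_iz_{a_i}$ by one gate, and then $|q_i|$ copies of it by gates with $S=\mathrm{id}$. The copies with $q_i>0$ form a group $g_+$. The copies with $q_i<0$, together with a new slack unknown whose lower bound is $f$, form a group $g_-$. Introduce one more unknown, and two gates that equate it to the sums over $g_+$ and over $g_-$. If $g_+$ is empty, replace the first gate by bounds that set this unknown to zero. All remaining unknowns form singleton groups. The unspecified new bounds can be chosen so wide that they follow from the old ones.
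\end{proof}

\begin{proposition}\label{prop:systems}
The following hold in both settings.
\begin{itemize}
\item[(i)] Solvability of systems is $\Pi_1^0$-hard. In setting \emph{(C)}, this holds for a family of systems that differ only in one lower bound, which is a multiple, between $0$ and $1$, of the indicator of an interval.
\item[(ii)] For every computably enumerable $K\subset\N$, there is a solvable system with an unknown $\xi$ such that the minimum of $\langle\xi\rangle$ over all solutions is $A_0+B_0\sum_{k\in K}\theta^k$. Here $A_0$, $B_0>0$ and $\theta\in(0,1)$ are rational.
\end{itemize}
\end{proposition}

\begin{proof}[Proof in setting \emph{(P)}]
Put $x_a:=z_a/w$ on $\N^2$ and $x_a:=0$ elsewhere. For $n,m\in\N^2$ we have $w(n)x_a(n-m)=w(m)z_a(n-m)$. Hence any rational affine inequality between values $x_a(n-m)$, imposed for all $n\in\N^2$, has the form \eqref{eq:ineq}. For $n\notin\N^2$ it reads $0\geq0$.

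Consider a deterministic Turing machine with tape cells $0,1,2,\dots$ and one distinguished state. It starts on a blank tape, and idles instead of halting. Let $K$ be the set of cells that it ever scans in the distinguished state. Every computably enumerable set arises in this way, and the question whether $K$ is empty is $\Pi^0_1$-hard.

For $i\geq j\geq 0$, let $\Gamma(i,j)$ be the content of cell $i-j$ at time $j$, together with the state if the head is there. For $0\le i<j$, let $\Gamma(i,j)$ be a filler symbol. These symbols form a finite alphabet $\Sigma$. Put $\Gamma:=\bot$ outside $\N^2$. With $O:=\{(1,0),(0,1),(1,1),(2,1)\}$, the machine determines a rule $F$ such that
\[
\Gamma(n)=F\bigl((\Gamma(n-m))_{m\in O}\bigr),\qquad n\in\N^2.
\]
Indeed, the last three offsets give the cell and its two neighbours at the previous time, and the occurrences of $\bot$ identify the initial row and the origin.

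Take unknowns $0\leq x_\gamma\leq1$ for $\gamma\in\Sigma$, and abbreviate $x_\bot:=1-\sum_{\gamma\in\Sigma}x_\gamma$. For $n\in\N^2$, impose $x_\bot(n)=0$ and
\[
x_{F((\gamma_m))}(n)\geq\sum_{m\in O}x_{\gamma_m}(n-m)-3\qquad\text{for all }(\gamma_m)\in(\Sigma\cup\{\bot\})^O .
\]
The indicators $x_\gamma=\mathbf 1_{\{\Gamma=\gamma\}}$ form a solution. By induction on $n_1+n_2$ there is no other, since the true pattern forces $x_{\Gamma(n)}(n)\geq1$.

Let $\Sigma_0$ be the set of symbols containing the distinguished state. Adding the constraints $x_\gamma=0$ for $\gamma\in\Sigma_0$ proves (i). For (ii), add instead an unknown $\xi=wx_\xi$ with $0\leq x_\xi\leq1$ and
\[
x_\xi(n)\geq x_\gamma(n)\quad(\gamma\in\Sigma_0),\qquad
|x_\xi(n)-x_\xi(n-(1,1))|\leq x_\bot(n-(1,1)).
\]
These say that $x_\xi$ is constant on each diagonal $\{i-j=k\}$ of $\N^2$, and equals $1$ there if $k\in K$. Thus $\min\langle\xi\rangle=\frac43\sum_{k\in K}2^{-k}$.
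\end{proof}

\begin{proof}[Proof in setting \emph{(C)}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}, there is an integer polynomial $Q$ such that $k\in K$ if and only if $Q(k,n)=0$ for some $n\in\N^r$. Number its variables $0,\dots,r$. Set $N:=r+2$ and
\[
\sigma_i(t):=\frac{t+i}{N}\quad(0\leq i\leq r,\ t\in[0,1]),\qquad J:=\Bigl[\frac{N-1}{N},1\Bigr].
\]
For a word $v=i_1\cdots i_l$, let $\sigma_v:=\sigma_{i_1}\circ\dots\circ\sigma_{i_l}$ and $J_v:=\sigma_v(J)$, and let $\#v\in\N^{r+1}$ count its letters. Expansion in base $N$ shows that the intervals $J_v$ partition $[0,1]$ up to a null set.

Each $\sigma_i$ extends to a piecewise affine bijection of $[0,2]$. Also, an inequality \eqref{eq:ineq} can be restricted to a rational interval by making $f$ very negative elsewhere. We may therefore impose rational linear relations between $z_a(\sigma_i(t))$ and the values $z_b(t)$, for $t\in[0,1]$. All unknowns below vanish on $[1,2]$.

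Let $\mathcal V$ be the space of polynomials in $r+1$ variables of degree at most $\deg Q^2$, normed by the largest absolute value of a coefficient. Let $E_i:\mathcal V\to\mathcal V$ increase the $i$-th variable by one. Choose a rational $\rho\in(0,1)$ with $\rho\|E_i\|\leq1$ for all $i$. The unknowns are the coefficients of a $\mathcal V$-valued function $\Phi$, bounded by $\|Q^2\|$, and three functions $\chi,\psi,\zeta$ with values in $[0,1]$. We impose
\begin{align*}
&\Phi=Q^2\text{ on }J, &&\Phi\circ\sigma_i=\rho E_i\Phi\quad(i\geq0),\\
&\chi=1\text{ on }J, &&\chi\circ\sigma_0=\rho\chi,\qquad \chi\circ\sigma_i=0\quad(i\geq1),\\
&\zeta=\psi\text{ on }J\cup\sigma_0([0,1]), &&\zeta\circ\sigma_i=\rho\zeta\quad(i\geq1),
\end{align*}
together with $\psi\leq\chi$ and $\zeta\leq\Phi_0$, where $\Phi_0$ is the constant coefficient of $\Phi$.

The first two lines determine $\Phi$ and $\chi$. On $J_v$ we have $\Phi_0=\rho^{|v|}Q(\#v)^2$. The function $\chi$ equals $\rho^k$ on $J_{0^k}$ and vanishes elsewhere. For $t\in J_{0^k}$ and a word $v$ in the letters $1,\dots,r$, the third line gives $\zeta(\sigma_v(t))=\rho^{|v|}\psi(t)$. It gives $\zeta=0$ on all the remaining intervals. Hence the constraint $\zeta\leq\Phi_0$ says precisely that $\psi\leq\rho^kQ(k,n)^2$ on $J_{0^k}$ for all $k$ and $n$. As $Q$ takes integer values, the functions $\psi$ that occur in solutions are exactly those with
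\[
0\leq\psi\leq\sum_{k\notin K}\rho^k\mathbf 1_{J_{0^k}}.
\]

For (i), let $K$ be the halting set and give $\psi$ the lower bound $\rho^k\mathbf 1_{J_{0^k}}$. The system is then solvable if and only if $k\notin K$. For (ii), add the unknown $\xi=-\psi$. With $\theta:=\rho/N$ we obtain
\[
\min\langle\xi\rangle=-\frac1N\sum_{k\notin K}\theta^k=-\frac1{N(1-\theta)}+\frac1N\sum_{k\in K}\theta^k.\qedhere
\]
\end{proof}

\section{Self-Stresses on the Triangular Lattice}\label{sec:stress}

We now develop the planar geometry shared by the two constructions. We first describe the perturbations of a nearest-neighbour coupling that preserve its marginals and barycentres. We then build a framework with one degree of freedom for each unknown of a normal system, repeated periodically in setting (P).

\subsection{Arrays and stresses}

For $k\in\Z/6\Z$, let $e_k:=(\cos\frac{k\pi}3,\sin\frac{k\pi}3)$, and let $\Lambda:=\Z e_0+\Z e_1$. In this plane, a point is \emph{rational} if its coordinates in the basis $(e_0,e_1)$ are rational. The direction $e_0$ is \emph{horizontal}, and $e_1,e_2$ are \emph{slanted}.

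For $p\in\Lambda$, write $[p,k]$ for the unoriented edge $\{p,p+e_k\}$. The \emph{corner} $(p,k)$ is the corner at $p$ of the triangle $T(p,k):=\{p,p+e_k,p+e_{k+1}\}$. It is adjacent to the edges $[p,k]$ and $[p,k+1]$. The centroid of $T(p,k)$ is $p+v_k$, where $v_k:=(e_k+e_{k+1})/3$. These six centroids are at squared distance $1/3$ from $p$, and all other centroids are farther away.

An \emph{array} is a function $D$ on corners with values in a real vector space, which will be $\R$ or $L^\infty(I)$. Its \emph{triangle sums} are its sums over the three corners of each triangle. It is \emph{balanced at $p$} if
\[
\sum_kD(p,k)=0\qquad\text{and}\qquad\sum_kD(p,k)\,v_k=0 .
\]
A \emph{stress} is a function $s$ on edges. It defines the array
\[
\Delta s(p,k):=s[p,k]-s[p,k+1].
\]

\begin{lemma}\label{lem:equilibrium}
The triangle sums of $\Delta s$ vanish. The array $\Delta s$ is balanced at $p$ if and only if the three differences $s[p,k]-s[p,k+3]$, $k=0,2,4$, are equal.
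\end{lemma}

\begin{proof}
Each edge of a triangle enters its triangle sum once with each sign. The sum $\sum_k\Delta s(p,k)$ telescopes to zero. Moreover,
\[
\sum_k\Delta s(p,k)v_k=\frac13\sum_ks[p,k](e_{k+1}-e_{k-1}),
\]
and $e_{k+1}-e_{k-1}$ is $\sqrt3e_k$ rotated by a right angle. The sum therefore vanishes if and only if $\sum_{k=0,2,4}(s[p,k]-s[p,k+3])e_k=0$. Up to a factor, the only linear relation between these three vectors is $e_0+e_2+e_4=0$.
\end{proof}

When this condition holds, we say that $s$ is in \emph{equilibrium} at $p$, and we call the common difference the \emph{jump} $\delta(p)$. It is the increment of $s$ at $p$ along each of the three lattice lines through $p$, oriented by $e_0,e_2,e_4$. In particular, $\delta(p)=0$ if $s$ vanishes on two opposite edges at $p$. A \emph{self-stress} is a stress in equilibrium everywhere.

A \emph{framework} $\G$ is a union of edges of the coarse triangular lattice $20\Lambda$, viewed as a set of edges of $\Lambda$. A vertex of $\Lambda$ on $\G$ is \emph{plain} if exactly two edges of $\G$ meet there and they are opposite. Otherwise it is a \emph{node}. Nodes belong to $20\Lambda$. Looking inside one coarse triangle, we see two facts:
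\begin{itemize}
\item[(F1)] a neighbour of a node that lies on $\G$ is plain, and is joined to the node by an edge of $\G$;
\item[(F2)] if all three vertices of a triangle lie on $\G$, then one of them is a node.
\end{itemize}
A corner $(p,k)$ is \emph{active} if $p$ is a node or if the corner is adjacent to an edge of $\G$.

\begin{lemma}\label{lem:representation}
Let $\G$ be a framework, and let $D$ be an array that vanishes off the active corners.
\begin{itemize}
\item[(i)] If a triangle has an active corner, then its corner at each vertex on $\G$ is active. If it contains an edge of $\G$ with two plain endpoints, then its third vertex is not on $\G$.
\item[(ii)] If $D$ is balanced at a plain vertex $p$, then its four values there alternate in sign and are otherwise equal. In particular,
\begin{equation}\label{eq:twin}
D(p,k-1)=-D(p,k)\qquad\text{whenever }[p,k]\in\G.
\end{equation}
\item[(iii)] If $D$ has zero triangle sums and satisfies \eqref{eq:twin} at all plain vertices, then $D=\Delta s$ for a stress $s$ that vanishes off $\G$.
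\end{itemize}
\end{lemma}

\begin{proof}
(i) If the triangle contains a node, the first claim follows from (F1). Otherwise it contains an edge of $\G$, whose endpoints have active corners, and its third vertex is off $\G$ by (F2). In the second claim, a third vertex on $\G$ would be a node by (F2). By (F1) it would be joined in $\G$ to the two endpoints, which would then not be plain.

(ii) The centroids of the four active corners at $p$ are the vertices of a rectangle. Their only affine dependence is the alternating one.

(iii) Every edge of $\G$ can be written as $[p,k]$ with $p$ plain. Set $s[p,k]:=D(p,k)$, and set $s:=0$ off $\G$. Suppose that $q:=p+e_k$ is also plain. By (i), the triangle sum of $T(p,k)$ gives $D(p,k)=-D(q,k+2)$, which equals $D(q,k+3)$ by \eqref{eq:twin}. Hence $s$ is well defined.

By \eqref{eq:twin}, $D=\Delta s$ at plain vertices, and both arrays vanish at vertices off $\G$. A triangle contains at most one node, and both arrays have zero triangle sums. They therefore agree at nodes as well.
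\end{proof}

\subsection{The framework of a normal system}\label{subsec:layout}

The \emph{wheel} with centre $o$ and radius $R$ consists of nine \emph{segments}: the six sides and the three diameters of the hexagon with \emph{tips} $o+Re_k$. For a lattice wheel, let $\omega$ be the stress equal to $1$ on the diameters, $-1$ on the sides, and $0$ elsewhere. It is a self-stress, with jump $(-1)^{k+1}$ at the tip $o+Re_k$ and no other jumps. In each direction the wheel has $2R$ edges of stress $1$ and $2R$ edges of stress $-1$. Consequently,
\begin{equation}\label{eq:zerosum}
\sum_{p\in\Lambda}\Delta\omega(p,k)=0\qquad\text{for every }k.
\end{equation}

Fix a normal system. In setting (P), let $n$ range over $\Z^2$, and let $m$ denote the shift of a gate. In setting (C), take only $n=0$ and put $m:=0$ for every gate.

\begin{lemma}\label{lem:layout}
One can compute wheels $W_a$, with centres and tips in $20\Lambda$, and an invertible linear map $P$ with $P\Z^2\subset20\Lambda$, such that the wheels $W_{a,n}:=W_a+Pn$ have the following properties.
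\begin{itemize}
\item[(L1)] Parallel segments of different wheels meet only if they are the horizontal diameters of $W_{a,n}$ and $W_{a',n}$, with $a,a'$ in the same group.
\item[(L2)] Only centres and tips lie on segments of all three directions.
\item[(L3)] For every gate \eqref{eq:gate} and every $n$, the horizontal diameters of the wheels $W_{a,n-m}$, $a\in g$, are collinear. Each slanted diameter of $W_{b,n}$ crosses them at a point interior to all these segments.
\end{itemize}
\end{lemma}

\begin{proof}
Use coordinates $(\alpha,\beta)$ in the basis $(e_0,e_1)$. Give $W_a$ the centre $(\alpha_a,\beta_{g(a)})$, where $g(a)$ is the group of $a$, and the radius $R_a$. Let the parameters $\alpha_a,\beta_g$ range over $(0,1)$ and the radii over $(R,2R)$. Let the entries of $P$ differ from those of the identity by less than $1/10$. For large $R$, property (L3) holds throughout this open box. Moreover, $W_{a,n}$ and $W_{a',n'}$ can meet only if $n-n'$ lies in a fixed finite set.

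The segments of $W_{a,n}$ lie on the lines
\[
\alpha=\alpha_{a,n}+\varepsilon R_a,\qquad \beta=\beta_{a,n}+\varepsilon R_a,\qquad \alpha+\beta=\alpha_{a,n}+\beta_{a,n}+\varepsilon R_a,
\]
where $\varepsilon\in\{-1,0,1\}$ and $(\alpha_{a,n},\beta_{a,n}):=(\alpha_a,\beta_{g(a)})+Pn$. Two parallel lines of different wheels coincide for all parameter values only in the case allowed by (L1). Three lines of different directions are concurrent if and only if
\[
(\alpha_{a,n}+\varepsilon R_a)+(\beta_{a',n'}+\varepsilon'R_{a'})=\alpha_{a'',n''}+\beta_{a'',n''}+\varepsilon''R_{a''}.
\]
Suppose this holds for all parameter values. Comparing coefficients gives $n=n'=n''$, $a=a''$, $g(a')=g(a)$ and $\varepsilon'R_{a'}=(\varepsilon''-\varepsilon)R_a$ identically, so that $|\varepsilon''-\varepsilon|\leq1$. The common point then differs from the centre of $W_{a,n}$ by $(\varepsilon,\varepsilon''-\varepsilon)R_a$, so it is the centre or a tip.

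Thus (L1) and (L2) hold outside finitely many explicit hyperplanes in the parameter box. Choose a rational point outside them, and dilate the configuration by a suitable integer.
\end{proof}

From now on, $\G$ is the union of these wheels, and $\omega_{a,n}$ is the stress $\omega$ of $W_{a,n}$. The family of wheels is locally finite.

\begin{lemma}\label{lem:wheels}
Every self-stress that vanishes off $\G$ has the form $\sum_{a,n}z_{a,n}\,\omega_{a,n}$.
\end{lemma}

\begin{proof}
By (L2), the jump vanishes except at centres and tips. Each of these points lies on segments of its wheel in all three directions. By (L1), a side or slanted diameter of one wheel therefore contains no centre or tip of another. Such a segment is also a maximal straight segment of $\G$, so the jumps along it, endpoints included, sum to zero.

Applied to the six sides, this shows that the jumps at the tips of $W_{a,n}$ are $(-1)^{k+1}z_{a,n}$ for some $z_{a,n}$. Applied to a slanted diameter, it shows that the jump at the centre is zero. After subtracting $\sum z_{a,n}\omega_{a,n}$, we are left with a stress that is constant along every lattice line. By (L1), each such line contains an edge outside $\G$, so this stress is zero.
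\end{proof}

We finally mark some vertices. The crossing points in (L3) are the \emph{gate nodes}. They are of \emph{type $1$} or \emph{type $2$} according to the direction $e_1$ or $e_2$ of the slanted diameter. Only two directions occur at a gate node. Otherwise, by (L2) and (L1), it would be the centre or a tip of $W_{b,n}$, and (L1) for the horizontal segments would give $b\in g$. If a stress takes the value $s_0$ on both horizontal edges at a gate node $q$, the value $s_1$ on both slanted edges, and vanishes off $\G$, then
\begin{equation}\label{eq:gatecorners}
\begin{aligned}
\Delta s(q,0)=\Delta s(q,3)&=s_0-s_1&&\text{for type }1,\\
\Delta s(q,2)=\Delta s(q,5)&=s_1-s_0&&\text{for type }2.
\end{aligned}
\end{equation}
We call these the \emph{gate corners}.

For each $a$, choose a coarse edge on the $e_1$-diameter of $W_a$. Let $p_a$ and $p_a'$ be the vertices at distances $5$ and $15$ from one of its ends. They are plain and lie on no other wheel. At both vertices,
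\begin{equation}\label{eq:boundcorners}
\Delta\omega_{a,0}(p,\cdot)=(-1,1,0,-1,1,0).
\end{equation}
The vertex $p_a$ will enforce the bounds on $z_a$, and one of the vertices $p_a'$ will make an unknown visible to the cost.

\section{Construction of the Marginals}\label{sec:marginals}

We keep the normal system and its framework. Select one unknown $z_*$, and a rational point $x_*$ in the interior of the rectangle with vertices $v_0,v_1,v_3,v_4$. Put $x_p:=p+x_*$ at the vertices $p=p'_*+Pn$, and $x_p:=p$ at all other vertices. The points $x_p$ are distinct.

Both constructions start from an array that equals a large rational constant $C$ on active corners, with three exceptions:
\begin{itemize}
\item[(B1)] at $p_a$, its values are $(\overline z_a,-\underline z_a,0,\overline z_a,-\underline z_a,0)$;
\item[(B2)] at gate corners, it vanishes;
\item[(B3)] at $p'_*$, its four active values are rational numbers $b_k\geq C$ with $\sum_kb_k(v_k-x_*)=0$.
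\end{itemize}
At every vertex $p$, such an array $\beta$ satisfies
\begin{equation}\label{eq:base}
\sum_k\beta(p,k)\geq0,\qquad \sum_k\beta(p,k)(p+v_k-x_p)=0.
\end{equation}
Away from $p'_*$, the second identity follows from the symmetry $\beta(p,k)=\beta(p,k+3)$. Negative entries occur only in (B1). Each of them shares its triangle with an entry $C$ at a neighbour of $p_a$, so the triangle sums are nonnegative for large $C$.

A linear map $L$ will carry the lattice plane to $\R^2$ with its standard rational structure. For a cost $h(|x-y|)$ as in Assumption~\ref{ass:cost}, put $\Psi(v):=h(|v|)$ on $\R^2$ and
\begin{equation}\label{eq:kappa}
f(x):=\sum_{k=1,4}\Psi(Lv_k-Lx)-\sum_{k=0,3}\Psi(Lv_k-Lx),\qquad \kappa:=f(x_*)-f(0).
\end{equation}
By \eqref{eq:zerosum} and \eqref{eq:boundcorners},
\begin{equation}\label{eq:wheelcost}
\sum_{p,k}\Delta\omega_{a,n}(p,k)\,\Psi\bigl(L(p+v_k-x_p)\bigr)=
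\begin{cases}\kappa,&a=*,\\0,&a\neq*.\end{cases}
\end{equation}

\subsection{Marginals of geometric type in the plane}

\begin{proposition}\label{prop:plane}
In setting \emph{(P)}, let $L:=P^{-1}$. One can compute laws $\mu,\nu$ of geometric type on $\R^2$, with equal means, such that $\mu\cx\nu$ if and only if the system is solvable. In that case, under Assumption~\ref{ass:cost},
\begin{equation}\label{eq:valueformula}
M(\mu,\nu)=A_1+B_1\inf\bigl\{\kappa\langle z_*\rangle: z\text{ solves the system}\bigr\},
\end{equation}
with $A_1$ computable and $B_1>0$ rational.
\end{proposition}

\begin{proof}
Let $\beta_a$ be the array described above on the active corners at the vertices of $W_a$, and zero elsewhere. In (B1) we use the numbers $\overline z_a(0)$ and $\underline z_a(0)$, and we take $C$ larger than twice all their absolute values. Set
\[
\beta(p,k):=\sum_{a,n}w(n)\,\beta_a(p-Pn,k).
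\]
Identify an array $D$ with the signed measure $\sum_{p,k}D(p,k)\delta_{(x_p,\,p+v_k)}$, and let $\mu,\nu$ be the marginals of $\beta$. The marginals of $\sum_a\beta_a$ are nonnegative, finitely supported and rational. The measures $\mu,\nu$ are their convolutions with $\sum_nw(n)\delta_{Pn}$. After normalizing the mass and applying $L$, we thus obtain laws of geometric type, with equal means by \eqref{eq:base}. These operations preserve martingale couplings, so in Steps 1--3 we work in the lattice plane.

\medskip
\noindent\emph{Step 1: martingale couplings are arrays.}
Let $\pi\in\Pi_M(\mu,\nu)$, and write $p(x_p):=p$. The martingale property gives
\begin{equation}\label{eq:secondmoment}
\int|y-p(x)|^2\,d\pi=\int|y|^2\,d\nu+\int\bigl(|p(x)|^2-2p(x)\cdot x\bigr)\,d\mu .
\end{equation}
By \eqref{eq:base}, the same identity holds for the signed measure $\beta$, for which the left side is one third of the total mass. Since $|y-p|^2\geq1/3$ for every centroid $y$, equality holds $\pi$-almost everywhere. Hence $\pi$ is an array. If $\pi(p,k)>0$, then $p$ lies on $\G$ and $T(p,k)$ has an active corner. By Lemma~\ref{lem:representation}(i), the corner $(p,k)$ is active.

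\medskip
\noindent\emph{Step 2: couplings give solutions.}
The array $\pi-\beta$ is balanced everywhere and has zero triangle sums. By Lemmas~\ref{lem:equilibrium}, \ref{lem:representation} and~\ref{lem:wheels},
\begin{equation}\label{eq:param}
\pi=\beta+\sum_{a,n}z_a(n)\,\Delta\omega_{a,n}
\end{equation}
for some real numbers $z_a(n)$. By (B1) and \eqref{eq:boundcorners}, nonnegativity of $\pi$ at $p_a+Pn$ is equivalent to $\underline z_a(n)\leq z_a(n)\leq\overline z_a(n)$. This includes $n\notin\N^2$, where both bounds vanish. At the two nodes of a gate, we have $s_0=\sum_{a\in g}z_a(n-m)$ and $s_1=z_b(n)$. By (B2) and \eqref{eq:gatecorners}, nonnegativity at their gate corners is equivalent to $s_0=s_1$. Thus $z$ solves the system.

\medskip
\noindent\emph{Step 3: solutions give couplings.}
Given a solution $z$, the array \eqref{eq:param} has the required marginals and barycentres. It is nonnegative at the corners just considered. At any other active corner, each wheel $W_{a,n}$ through its vertex contributes at least $Cw(n)-2|z_a(n)|\geq0$. Hence it is a martingale coupling.

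\medskip
\noindent\emph{Step 4: the cost.}
After applying $L$, equation \eqref{eq:wheelcost} gives $\int c\,d\pi=\int c\,d\beta+\kappa\langle z_*\rangle$, with all sums converging absolutely. Since $c$ is translation invariant, $\int c\,d\beta=4\sum_a\int c\,d\beta_a$. This is a finite sum of computable numbers. Division by the total mass yields \eqref{eq:valueformula}.
\end{proof}

\subsection{Polygonal marginals in dimension four}

We now use a finite framework, and replace every atom by a segment parametrized by $t\in I$. On both sides of each gate node, the parameter passes briefly from the third coordinate to the fourth. This allows it to be changed by the map $\sigma$ of the gate.

\begin{proposition}\label{prop:four}
In setting \emph{(C)}, define $L$ by $Le_0=(2,0)$ and $Le_1=(1,1)$. One can compute polygonal laws $\mu,\nu$ on $\R^4$, with equal means, such that $\mu\cx\nu$ if and only if the system is solvable. In that case, under Assumption~\ref{ass:cost}, formula \eqref{eq:valueformula} holds.
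\end{proposition}

\begin{proof}
Let $q$ be a node of a gate whose operator $S$ comes from the map $\sigma$. The \emph{window} of $q$ consists of the four edges between $q-2e_0$ and $q+2e_0$. We call $q\pm2e_0$ the \emph{inner} and $q\pm3e_0$ the \emph{outer transfer vertices}. They are plain, and different gate nodes have different transfer vertices.

A triangle is \emph{auxiliary} if it contains an edge joining an inner and an outer transfer vertex. All other triangles are \emph{main}. Among its active corners, a transfer vertex has two main ones on one side and two auxiliary ones on the other. By Lemma~\ref{lem:representation}(i), no other vertex of $\G$ belongs to an auxiliary triangle.

Put $\sigma_p:=\sigma$ at the inner transfer vertices, and $\sigma_p:=\mathrm{id}$ at all other vertices. Put $\sigma_{p,k}:=\sigma_p$ at main corners and $\sigma_{p,k}:=\mathrm{id}$ at auxiliary corners. For a triangle $T$ with centroid $y_T$, a vertex $p$ and $t\in I$, define
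\[
y(T,t):=\begin{cases}(Ly_T,t,0),&T\text{ main},\\(Ly_T,0,t),&T\text{ auxiliary},\end{cases}
\qquad
x(p,t):=\begin{cases}\bigl(Lp,\tfrac12\sigma_p(t),\tfrac12t\bigr),&p\text{ a transfer vertex},\\(Lx_p,t,0),&\text{otherwise}.\end{cases}
\]
Both maps are injective. To an $L^\infty(I)$-valued array $D$ on the active corners we associate the signed measure
\[
\Theta(D):=\sum_{p,k}\int_ID(p,k)(t)\,\delta_{\left(x(p,t),\;y(T(p,k),\,\sigma_{p,k}(t))\right)}\,dt .
\]
Let $\widetilde D(p,k)$ be the push-forward of the density $D(p,k)$ by $\sigma_{p,k}$. The first marginal of $\Theta(D)$ has density $\sum_kD(p,k)$ along $x(p,\cdot)$. The density of its second marginal along $y(T,\cdot)$ is the triangle sum of $\widetilde D$ over $T$.

Let $\beta$ be the array equal to $C$ on all active corners, with the exceptions (B1)--(B3). Its entries are rational step functions. The marginals $\mu,\nu$ of $\Theta(\beta)$ are nonnegative, and they are polygonal after normalization. At a transfer vertex, $\beta$ gives the main and the auxiliary corners equal weight. Together with \eqref{eq:base}, this shows that $\Theta(\beta)$ satisfies the martingale identity, so the means agree.

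\medskip
\noindent\emph{Step 1: martingale couplings are arrays.}
Let $(X,Y)$ be a martingale with the normalized marginals. Write $X=x(p,t)$ and $Y=y(T,\tau)$, so that $p,t,T,\tau$ are random. Apply \eqref{eq:secondmoment} to the first two coordinates, pulled back by $L$. As before, $T=T(p,k)$ for an active corner $(p,k)$ almost surely.

We claim that $\tau$ equals $\widehat\tau:=\sigma_{p,k}(t)$. Let $\iota$ record whether $T$ is main or auxiliary, so that $\widehat\tau$ is a function of $(X,\iota)$. If $p$ is not a transfer vertex, then $T$ is main, and the third coordinate gives $\E[\tau|X]=t=\widehat\tau$. If $p$ is a transfer vertex, the first coordinate shows that each value of $\iota$ has conditional probability $1/2$. The last two coordinates then give
\[
\E[\tau\mid X,\ \iota=\text{main}]=\sigma_p(t),\qquad \E[\tau\mid X,\ \iota=\text{auxiliary}]=t.
\]
In all cases $\E[\tau|X,\iota]=\widehat\tau$, and hence
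\[
\E(\tau-\widehat\tau)^2=\E\tau^2-\E\widehat\tau^2=\E\tau^2-\tfrac12\E\bigl[\sigma_p(t)^2+t^2\bigr].
\]
The right side depends only on $\nu$ and $\mu$. Evaluating it with $\Theta(\beta)$, which is carried by $\{\tau=\widehat\tau\}$, shows that it is zero. This proves the claim.

Every martingale coupling is therefore $\Theta(\beta+D)$, where
\begin{equation}\label{eq:conditions}
\beta+D\geq0,\qquad D\text{ is balanced everywhere},\qquad \widetilde D\text{ has zero triangle sums}.
\end{equation}
Conversely, \eqref{eq:conditions} implies that $\Theta(\beta+D)$ is a martingale coupling. For the last two coordinates at transfer vertices, this uses \eqref{eq:twin}.

\medskip
\noindent\emph{Step 2: couplings give solutions.}
Assume \eqref{eq:conditions}. At a plain vertex, the two corners adjacent to the same edge of $\G$ have the same map $\sigma_{p,k}$. Hence $\widetilde D$ inherits \eqref{eq:twin} from $D$. By Lemma~\ref{lem:representation}, $\widetilde D=\Delta s$ for a stress $s$ vanishing off $\G$.

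Since $\widetilde D=D$ except at inner transfer vertices, $s$ is in equilibrium at all other vertices. In particular, it has a single value $s_0$ along each window. At either end of the window, Lemma~\ref{lem:representation}(ii) applied to $D$ shows that $s_0$ is the image under $S$ of the value of $s$ on the next horizontal edge. As $S$ is invertible, both of these edges carry $S^{-1}s_0$.

Replacing $s_0$ by $S^{-1}s_0$ on every window thus produces a self-stress $\bar s$. By Lemma~\ref{lem:wheels}, $\bar s=\sum_az_a\omega_{a,0}$ with $z_a\in L^\infty(I)$. At both nodes of a gate we then have
\[
s_0=S\sum_{a\in g}z_a,\qquad s_1=z_b.
\]
Nonnegativity of $\beta+D$ at the gate corners is equivalent to the gates \eqref{eq:gate}. At the vertices $p_a$ it is equivalent to the bounds. Hence $z$ solves the system.

\medskip
\noindent\emph{Step 3: solutions give couplings.}
Given a solution $z$, put $\bar s:=\sum_az_a\omega_{a,0}$, and obtain $s$ by applying the operator $S$ on each window. Let $D:=\Delta\bar s$ at inner transfer vertices and $D:=\Delta s$ elsewhere. Then $D$ is balanced and $\widetilde D=\Delta s$. The array $\beta+D$ is nonnegative at the gate corners and the vertices $p_a$, as in Step 2. The entries of $D$ are bounded by a constant computable from the bounds and the slopes of the maps $\sigma$. Taking $C$ larger than this constant gives \eqref{eq:conditions}.

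\medskip
\noindent\emph{Step 4: the cost.}
At a transfer vertex, the four active vectors $Lv_k$ are $(\pm1,\pm\frac13)$. The last two coordinates of $y-x$ are $\pm\frac12(\sigma_p(t),-t)$. The four displacements therefore have equal length, and $D$ contributes nothing to the cost there. For the same reason, these vertices contribute nothing to \eqref{eq:wheelcost}.

At any other vertex, the displacement is $(L(p+v_k-x_p),0,0)$, independently of $t$. Moreover, $\langle D(p,k)\rangle=\langle\Delta\bar s(p,k)\rangle$, because $S$ preserves integrals. Hence \eqref{eq:wheelcost} gives $\int c\,d\Theta(D)=\kappa\langle z_*\rangle$. Finally, $\int c\,d\Theta(\beta)$ is a finite sum of integrals of computable functions over rational intervals, so it is computable. This proves \eqref{eq:valueformula}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

It suffices to treat $d=2$ in case (i) and $d=4$ in case (ii). In higher dimensions, append independent geometric coordinates in case (i), and zero coordinates in case (ii). The added coordinates have the same second moments under both marginals, so every martingale coupling leaves them fixed. Martingale couplings therefore project and lift without changing the cost.

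\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The negative instances are computably enumerable by Section~\ref{subsec:classes}. For hardness, combine Proposition~\ref{prop:systems}(i) and Lemma~\ref{lem:normal} with Proposition~\ref{prop:plane} or Proposition~\ref{prop:four}, taking $x_*=0$. In setting (C), the systems differ only in one uniformly bounded step function with at most three pieces. We may use the same additional bounds, the same framework and the same constant $C$ for all of them. The number of segments is then bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blackwell}]
The pairs just constructed have equal means, and their coordinates are bounded below. After a common rational translation and rescaling of the coordinates, both laws are carried by $(0,\infty)^d$ and have mean $(1,\dots,1)$. Represent $\nu$ as the law of a vector $Y$ under a measure $P_0$, and $\mu$ as the law of a vector $X$ under a measure $Q_0$. In case (i), the sample point consists of the noise and the index of the atom, and $X,Y$ are affine in the noise. In case (ii), $P_0=Q_0$ is Lebesgue measure on $[0,1]$, and $X,Y$ are piecewise affine. Put $P_i:=Y_iP_0$ and $Q_i:=X_iQ_0$ for $1\leq i\leq d$. These experiments belong to the stated classes.

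A kernel mapping each $P_i$ to $Q_i$ amounts to a coupling of sample points $u\sim P_0$ and $u'\sim Q_0$ with $\E[Y(u)|u']=X(u')$. Such a coupling makes $(X,Y)$ a martingale. Conversely, given a martingale coupling, draw $u$ from its conditional law given $Y$, and independently draw $u'$ from its conditional law given $X$. Then $\E[Y|u']=\E[Y|X]=X$. Hence $(P_i)$ is at least as informative as $(Q_i)$ if and only if $\mu\cx\nu$.
\end{proof}

\subsection{Non-computability of the value}

We first check that the coefficient $\kappa$ in \eqref{eq:kappa} can be made nonzero.

\begin{lemma}\label{lem:kappa}
Under Assumption~\ref{ass:cost}, for every invertible $L$, the point $x_*$ can be chosen so that $\kappa\neq0$.
\end{lemma}

\begin{proof}
Suppose not. By continuity, $f$ is constant on an open rectangle. It is real analytic outside four points, so it is constant on the plane. With $y_k:=Lv_k$, this says that
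\[
v\longmapsto\Psi(v+y_1)+\Psi(v-y_1)-\Psi(v+y_0)-\Psi(v-y_0)
\]
is constant. Since $\Psi$ is radial, the same holds after applying any rotation $O$ to $y_0$ and $y_1$.

Put $a:=y_1+y_0$ and $b:=y_1-y_0$, which are nonzero. Taking Fourier transforms of tempered distributions, we see that
\[
\sin(\tfrac12\zeta\cdot Oa)\,\sin(\tfrac12\zeta\cdot Ob)\,\widehat\Psi(\zeta)
\]
is supported at the origin. For each $\zeta\neq0$, the product of sines vanishes for only finitely many rotations $O$. Hence $\widehat\Psi$ is supported at the origin, and $\Psi$ is a polynomial in $|v|^2$, of degree $j$ say.

If $j\geq2$, the leading part of the constant function above is a nonzero multiple of
\[
\partial_a\partial_b|v|^{2j}=2j|v|^{2j-2}\,a\cdot b+4j(j-1)|v|^{2j-4}(a\cdot v)(b\cdot v).
\]
This polynomial is homogeneous of positive degree, so it must vanish identically. Taking $v\perp a$ gives $a\cdot b=0$, and then $v=a+b$ gives a contradiction. Thus $j\leq1$, which Assumption~\ref{ass:cost} excludes.
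\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Take the system of Proposition~\ref{prop:systems}(ii), add an unknown $\xi'=-\xi$, and pass to a normal system. Fix its framework, which determines $L$. Choose $x_*$ with $\kappa\neq0$. Select $z_*:=\xi$ if $\kappa>0$, and $z_*:=\xi'$ otherwise. The resulting marginals are in convex order, and \eqref{eq:valueformula} gives
\[
M(\mu,\nu)=A_1+B_1|\kappa|\Bigl(A_0+B_0\sum_{k\in K}\theta^k\Bigr).
\]
Since $\kappa$ is computable, this is the stated formula.

If $M(\mu,\nu)$ is upper semicomputable, then so is $\sum_{j\in K}\theta^j$. Given $k$, enumerate $K$ and upper bounds for this sum, until some upper bound exceeds the current partial sum by less than $\theta^k$. Then $k\in K$ if and only if $k$ has already been listed. Hence $K$ is decidable.
\end{proof}

\subsection{Absence of convergence rates}

We use the repair estimate of Chen, Xu and Zhang \cite[Lemma~6.2]{CXZ}. Suppose that $|c(x,y)-c(x',y')|\leq L_c(|x-x'|+|y-y'|)$. Let $\mu,\mu',\eta\in\mathcal P_2(\R^d)$, and let $\pi\in\Pi_M(\mu',\eta)$ have finite entropy $H(\pi\mid\mu'\otimes\eta)$. For $\sigma>0$, put $\delta:=W_2(\mu',\mu)$ and $s:=(\delta^2+d\sigma^2)^{1/2}$. The lemma provides $\widetilde\eta\in\mathcal P_2(\R^d)$ and $\widetilde\pi\in\Pi_M(\mu,\widetilde\eta)$ with $W_2(\eta,\widetilde\eta)\leq s$, such that the cost increases by at most $L_c(\delta+s)$ and the entropy by at most $\delta^2/2\sigma^2$. Consequently,
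\begin{equation}\label{eq:repair}
M^{\lambda,\epsilon}(\mu,\nu)\leq\int c\,d\pi+L_c(\delta+s)+\epsilon\Bigl(H(\pi\mid\mu'\otimes\eta)+\frac{\delta^2}{2\sigma^2}\Bigr)+\lambda\bigl(W_2(\eta,\nu)+s\bigr)^2 .
\end{equation}

\begin{lemma}\label{lem:upper}
Let $c$ be bounded, Lipschitz and computable, and let $\mu,\nu$ be polygonal or of geometric type. Then $M^{\lambda,\epsilon}(\mu,\nu)$ is upper semicomputable, uniformly in the rationals $\lambda>0$ and $\epsilon\geq0$.
\end{lemma}

\begin{proof}
Take $L_c$ rational. The right side of \eqref{eq:repair} is computable from a rational $\sigma$ and a finitely supported rational martingale law $\pi$. It suffices to show that its infimum over these choices is at most $M^{\lambda,\epsilon}(\mu,\nu)$.

Let $(X,Z)$ be admissible in \eqref{eq:wemot}. Let $X_j$ and $Z_j$ be functions of $X$ and of $Z$, respectively, that take finitely many rational values and converge to $X$ and $Z$ in $L^2$. Put $X_j':=\E[Z_j|X_j]$. Then $(X_j',Z_j)$ is a martingale, and
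\[
\|X_j'-X\|_2\leq\|Z_j-Z\|_2+\|\E[X|X_j]-X\|_2\leq\|Z_j-Z\|_2+\|X_j-X\|_2\to0.
\]
The entropy term is the mutual information of the pair. By the data processing inequality, it is no larger for $(X_j',Z_j)$ than for $(X_j,Z_j)$, and no larger for the latter than for $(X,Z)$. Before forming $X_j'$, we may perturb the finitely many joint probabilities of $(X_j,Z_j)$ to rational numbers. This changes all these bounds by an arbitrarily small amount, and makes the law of $(X_j',Z_j)$ rational. Letting $j\to\infty$ and then $\sigma\to0$, the right side of \eqref{eq:repair} has upper limit at most the objective of $(X,Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
If (i) fails, then $M\leq M^{j,0}+r_j$ for all $j\geq j_0$. Since $M^{j,0}\leq M$ and $r_j\to0$, we obtain $M=\inf_{j\geq j_0}(M^{j,0}+r_j)$. If (ii) fails, then $M=\inf_j(M^{\lambda_j,\epsilon_j}+2^{-j})$. In either case, Lemma~\ref{lem:upper} shows that $M(\mu,\nu)$ is upper semicomputable. This contradicts Theorem~\ref{thm:value}.
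\end{proof}

\end{document}
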